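\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Wp}{W^{1,p}(\Omega)}
\newcommand{\into}{\int_{\Omega}}
\newcommand{\close}{\overline{\Omega}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\one}{\mathbf{1}}

\title[Necessary and sufficient conditions for boundedness]{Necessary and sufficient growth conditions for the boundedness of solutions to elliptic equations with nonlinear boundary condition}
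\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J62, 35J66, 35B45, 35B33}
\keywords{Boundedness of solutions, critical growth on the boundary, natural growth in the gradient, unbounded solutions, Wolff potential}

\begin{document}

\begin{abstract}
We determine the growth conditions under which all weak solutions $u\in\Wp$, $1<p\le N$, of
\begin{equation}\tag{P}
\begin{aligned}
-\dive\cA(x,u,\nabla u)&=\cB(x,u,\nabla u)&&\text{in }\Omega,\\
\cA(x,u,\nabla u)\cdot\nu&=\cC(x,u)&&\text{on }\partial\Omega
\end{aligned}
\end{equation}
are bounded. Here $\sgn(s)\cB\le\gamma(|s|)\cA\cdot\xi+f_1(|s|)$ and $\sgn(s)\cC\le f_2(|s|)$ with arbitrary continuous functions $\gamma,f_1,f_2\ge0$, the last two nondecreasing. Two explicit conditions on $(\gamma,f_1,f_2)$ together imply boundedness. If either fails, then every bounded Lipschitz domain carries an unbounded solution of such a problem for the $p$-Laplacian. In particular, the critical growth cannot be exceeded by any unbounded factor, in the domain or on the boundary. If $p<N$ and $f_1,f_2$ are both critical, the choice $\gamma(s)=\Lambda/s$ is admissible exactly when $\Lambda<1$, or $\Lambda=1$ and $N\le 2p-1$.
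\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Omega$ is a bounded Lipschitz domain in $\R^N$, $N\ge2$, with outer unit normal $\nu$, and $1<p\le N$. We ask how fast the data of the problem
\begin{equation}\label{problem}
\begin{aligned}
-\dive\cA(x,u,\nabla u)&=\cB(x,u,\nabla u)&&\text{in }\Omega,\\
\cA(x,u,\nabla u)\cdot\nu&=\cC(x,u)&&\text{on }\partial\Omega
\end{aligned}
\end{equation}
may grow if every weak solution $u\in\Wp$ is to be bounded. For $p>N$ the Sobolev embedding leaves nothing to prove.

Let $p^*=\frac{Np}{N-p}$ and $p_*=\frac{(N-1)p}{N-p}$ for $p<N$. Marino-Winkert \cite[Theorem 3.1]{MW} proved boundedness when $\cA\cdot\xi\ge a|\xi|^p-c(1+|s|^{p^*})$ with $a>0$ and
\begin{equation}\label{MWgrowth}
|\cB|\le c\Big(1+|s|^{p^*-1}+|\xi|^{p\frac{p^*-1}{p^*}}\Big),\qquad |\cC|\le c\big(1+|s|^{p_*-1}\big).
\end{equation}
For $p=N$ they allow any finite exponents in place of $p^*$ and $p_*$. Their theorem extends classical work of Ladyzhenskaya-Ural'tseva \cite{LU}, Trudinger \cite{Tr68} and Brezis-Kato \cite{BK} to critical growth on the boundary.

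Our aim is to replace these sufficient conditions by a criterion that is also necessary. We consider right-hand sides of natural growth,
\[
\sgn(s)\cB(x,s,\xi)\le\gamma(|s|)\,\cA(x,s,\xi)\cdot\xi+f_1(|s|),\qquad \sgn(s)\cC(x,s)\le f_2(|s|),
\]
where $\gamma,f_1,f_2\ge0$ are continuous and $f_1,f_2$ are nondecreasing. No power-like behavior or doubling property is assumed. Theorem \ref{main} states that all solutions of all such problems are bounded if and only if $(\gamma,f_1,f_2)$ satisfies a pointwise growth condition (G) and a divergence condition (D). The first excludes tall bubbles of small energy, and the second excludes point singularities of finite energy. The counterexamples exist on every $\Omega$ and have the $p$-Laplacian as principal part.

The closest earlier result known to us is due to Barletta-Cianchi-Marino \cite{BCM}, who work in Orlicz-Sobolev spaces. For the Young function $t^p$, $p<N$, and bounded $x$-dependent data, their assumptions give, by Young's inequality,
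\begin{equation}\label{BCMgrowth}
\cA\cdot\xi\ge|\xi|^p-c|s|^{p^*},\qquad s\cB\le\Lambda|\xi|^p+c|s|^{p^*},\qquad s\,\cC\le c|s|^{p_*}
\end{equation}
for large $|s|$, with $\Lambda<1$. For $p=N$ they reach the Trudinger growth. Our criterion yields new information already for this class:
\begin{itemize}
\item The conditions \eqref{BCMgrowth} imply boundedness if and only if $\Lambda<1$, or $\Lambda=1$ and $N\le2p-1$.
\item At $\Lambda=1$ the restriction on the dimension becomes $N\le2p$ if the boundary exponent is subcritical, and it disappears if both exponents are.
\item The functions $|s|^{p^*-1}$ and $|s|^{p_*-1}$ in \eqref{MWgrowth} cannot be replaced by nondecreasing functions of larger order, even along a sequence. The same is true of the Trudinger class for $p=N$.
\end{itemize}
For instance, when $p=2$ and $\Lambda=1$, \eqref{BCMgrowth} forces boundedness for $N=3$. It does so for $N=4$ if $\cC=0$, but not in the presence of a critical boundary term.

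Equations of the form
\[
-\Delta_pu=\gamma(u)|\nabla u|^p+f(x)
\]
are usually treated by the substitution of Kazdan-Kramer \cite{KK}, which we use as well. It is known that this substitution turns solutions with singular measure data into unbounded solutions of finite energy, see Ferone-Murat \cite{FM}, Abdellaoui-Dall'Aglio-Peral \cite{ADP} and Abdel Hamid-Bidaut-V\'eron \cite{AB}. Case II.2 of our proof is that observation. For $p=2$ and $\Lambda=1$ the substitution leads from the Sobolev exponent to
\[
-\Delta v=v^{\frac{N}{N-2}}.
\]
The singular solutions of this equation behave like $|x|^{2-N}|\log|x||^{(2-N)/2}$, see Aviles \cite{Av}, so that $\sqrt v$ has finite energy precisely when $N>4$. Pacard \cite{Pa} gave a necessary and sufficient condition for the regularity of positive distributional solutions when the nonlinearity lies below $v^{N/(N-2)}$. Our counterexamples are obtained by prescribing the right-hand side and estimating its potential from below. Taliaferro \cite{Ta} and Souplet \cite{So} used this idea for semilinear problems. Here the lower bound comes from Kilpel\"ainen-Mal\'y \cite{KM}.

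Sufficient conditions are also available in settings that we do not treat. We refer to \cite{BCM} for general Young functions, irregular domains and weak Orlicz data, to Ho-Kim-Winkert-Zhang \cite{HKWZ}, Ho-Kim-Winkert \cite{HKW} and Missaoui-Bahrouni-Ounaies \cite{MBO} for nonstandard growth, and to Buscetto-Rescigno-Softova-Tramontano \cite{BRST} for Morrey data. For $L^\infty$-estimates in the presence of gradient terms, see also Antonio-Pardo \cite{AP}.

Section \ref{sec2} collects the known inequalities that we need and constructs potentials of measures located near the boundary. In Section \ref{sec3} we prove the criterion. Sufficiency rests on a dichotomy for the flux through the level sets, and necessity on three constructions. We then specialize to power growth and give an explicit bound for $\|u\|_\infty$.

\section{Preliminaries}\label{sec2}

We write $\|\cdot\|_r$ and $\|\cdot\|_{1,p}$ for the norms of $L^r(\Omega)$ and $\Wp$, and put $r'=r/(r-1)$ and $T_ks=\min\{s,k\}$. Sobolev functions are defined on $\partial\Omega$ by their traces. To treat domain and boundary at once, let $\sigma_1$ be the Lebesgue measure on $\Omega$ and $\sigma_2$ the surface measure on $\partial\Omega$. Both are regarded as measures on $\close$, of dimensions $d_1=N$ and $d_2=N-1$, and ``a.e.'' refers to $\sigma_1+\sigma_2$. If $p<N$ we put
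\[
p_1=p^*,\quad p_2=p_*,\quad \delta_1=\frac p{N-p},\quad\delta_2=\frac{p-1}{N-p},\quad\kappa_i=(p-1)(1+\delta_i),
\]
so that $p_i/p=1+\delta_i=d_i/(N-p)$. If $p=N$, then $p_1,p_2$ may be any finite numbers larger than $N$. For $s\ge0$ let
\[
\Phi_i(s)=\begin{cases}s^{p_i-p}&\text{if }p<N,\\ \exp(s^{N'})&\text{if }p=N.\end{cases}
\]

If $z\in\Wp$ vanishes on a set of Lebesgue measure at least $|\Omega|/2$, the Sobolev, trace and Poincar\'e inequalities give
\begin{equation}\label{sobolev}
\|z\|_{L^{p_i}(\sigma_i)}\le C\|\nabla z\|_p,\qquad \|z\|_{N'}+\|z\|_{L^1(\sigma_2)}\le C\|\nabla z\|_1 .
\end{equation}
If moreover $p=N$ and $z\ne0$, then
\begin{equation}\label{trudinger}
\int\exp\Big(\alpha\big(|z|/\|\nabla z\|_N\big)^{N'}\Big)d\sigma_i\le C
\end{equation}
with $\alpha,C>0$ depending only on $\Omega$, see \cite{Tr67} and \cite[Section 2]{BCM}. Consequently, for all $u\in\Wp$ and $a>0$,
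\begin{equation}\label{Phi}
\Phi_i(a|u|)\in
\begin{cases}
L^{p_i/(p_i-p)}(\sigma_i)&\text{if }p<N,\\
L^r(\sigma_i)\text{ for all }r<\infty&\text{if }p=N.
\end{cases}
\end{equation}
For $p=N$ this follows from \eqref{trudinger} applied to $(|u|-k)^+$ with $k$ large.

Let $\cT$ be the class of a.e.\ finite functions $z\ge0$ on $\close$ such that, for all $k>0$, $T_kz$ belongs to $\Wp$ and agrees on $\partial\Omega$ with its trace. The gradient of $z$ is defined through these truncations. If $z\in\cT$, $0\le k<l$ and $|\{z>k\}|\le|\Omega|/2$, then \eqref{sobolev} for $T_lz-T_kz$ yields
\begin{equation}\label{level}
\sigma_i(z\ge l)^{p/p_i}\le\frac C{(l-k)^p}\int_{\{k<z<l\}}|\nabla z|^pdx .
\end{equation}
By $\cS$ we denote the Lipschitz, piecewise $C^1$ functions on $[0,\infty)$ with bounded support.

We use two results from the literature. The first is due to Stampacchia \cite[Lemme 4.1]{St}.

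\begin{proposition}\label{stampacchia}
Let $\phi\ge0$ be nonincreasing on $[k_0,\infty)$ and suppose that $\phi(l)\le c^\alpha(l-k)^{-\alpha}\phi(k)^{1+\delta}$ for $l>k\ge k_0$, where $c,\alpha,\delta>0$. Then $\phi(k_0+d)=0$ for $d=2^{1+1/\delta}c\,\phi(k_0)^{\delta/\alpha}$.
\end{proposition}

The second is a special case of Kilpel\"ainen-Mal\'y \cite[Theorem 1.6]{KM}.

\begin{proposition}\label{wolff}
Let $Q$ be a bounded, measurable, symmetric and uniformly positive definite matrix field on a ball $B$. Let $0\le z\in W^{1,p}(B)$ solve
\begin{equation}\label{Qeq}
-\dive\big((Q\nabla z\cdot\nabla z)^{\frac{p-2}2}Q\nabla z\big)=\mu
\end{equation}
with a measure $\mu\ge0$, and set $\mathbf W(y,r)=\int_0^r\big(\rho^{p-N}\mu(B(y,\rho))\big)^{\frac1{p-1}}\frac{d\rho}\rho$. If $B(y,3r)\subset B$, the lower semicontinuous representative of $z$ satisfies
\[
C^{-1}\mathbf W(y,r)\le z(y)\le C\inf_{B(y,r)}z+C\,\mathbf W(y,2r),
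\]
where $C$ depends only on $N$, $p$ and the ellipticity bounds of $Q$.
\end{proposition}

The next proposition provides the building blocks of our counterexamples.

\begin{proposition}\label{potential}
Let $U\subset\R^N$ be open with $U\cap\partial\Omega\ne\emptyset$ and $|U\cap\Omega|\le|\Omega|/2$. There are $R>0$, $K\ge1$ and an increasing family of sets $D_r\subset U\cap\close$, $0\le r\le R$, with
\begin{equation}\label{annuli}
\sigma_i(D_r\setminus D_\rho)\ge K^{-1}(r^{d_i}-\rho^{d_i})\qquad\text{for }0\le\rho<r\le R,
\end{equation}
which have the following property. Put $G(r)=\int_r^R\rho^{-\frac{N-1}{p-1}}d\rho$. Let $\mu=\psi_1\sigma_1+\psi_2\sigma_2$ have total mass $m\le1$, where the $\psi_i\ge0$ vanish outside $D_R$. Then there is $z\in\cT$, vanishing outside $U$, such that:
\begin{enumerate}
\item[(a)] for all $\ph\in\Wp\cap L^\infty(\Omega)$ and $S\in\cS$ with $S(0)=0$,
\[
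\into|\nabla z|^{p-2}\nabla z\cdot\nabla(S(z)\ph)\,dx=\int S(z)\ph\,d\mu;
\]
\item[(b)] $\into\chi(z)|\nabla z|^pdx=\int_0^\infty\chi(t)\mu(z>t)\,dt$ for all Borel functions $\chi\ge0$;
\item[(c)] $z\ge K^{-1}\mu(D_r)^{\frac1{p-1}}G(r)$ a.e.\ on $D_r$, for $0<r\le R$;
\item[(d)] if $z\ge1$ $\mu$-a.e., then $\int_{\{z<1\}}|\nabla z|^p|\ph|\,dx\le Km^{1/p'}\|\ph\|_{1,p}$ for all $\ph\in\Wp$;
\item[(e)] if $\mu$ is a multiple of $\one_{D_r}\sigma_i$ with $r\le R/2$, then $\|\nabla z\|_p^p\le Km^{p'}G(r)$.
\end{enumerate}
\end{proposition}

We call $z$ the potential of $\mu$. Note that $G(r)=\log(R/r)$ if $p=N$. If $p<N$, then $G(r)^{p-1}$ is comparable to $r^{p-N}$ for $r\le R/2$.

\begin{proof}
After a rigid motion, $0\in U\cap\partial\Omega$, and in a neighborhood $U'\subset U$ of $0$ the domain is given by $x_N>\phi(x')$, with $\phi$ Lipschitz on $\R^{N-1}$. The map $\Theta(x)=(x',x_N-\phi(x'))$ is bi-Lipschitz and preserves volume. Fix $R$ such that the closure of $B=B(0,7R)$ lies in $\Theta(U')$, and put $D_r=\{x\in\close:|\Theta(x)|<r\}$ for $r\le7R$. Then \eqref{annuli} holds.

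Let $X$ be the space of functions in $\Wp$ that vanish outside $D_{7R}$, and let $\mu_n=\sum_i(T_n\psi_i)\sigma_i$. The minimizer $z_n$ of $\frac1p\|\nabla\ph\|_p^p-\int\ph\,d\mu_n$ over $X$ satisfies
\begin{equation}\label{approx}
\into|\nabla z_n|^{p-2}\nabla z_n\cdot\nabla\ph\,dx=\int\ph\,d\mu_n\qquad\text{for all }\ph\in X.
\end{equation}
By comparison, $0\le z_n\le z_{n+1}$. Let $z=\lim z_n$. Testing with $T_kz_n$ gives
\begin{equation}\label{energy}
\|\nabla T_kz_n\|_p^p=\int T_kz_n\,d\mu_n\le km .
\end{equation}
Hence $T_kz_n\rightharpoonup T_kz$ in $X$. By \eqref{sobolev} we have $\sigma_i(z\ge k)^{p/p_i}\le Ck^{1-p}$, so $z\in\cT$. The function $T_kz-T_kz_n$ is nonnegative and vanishes on $\{z_n\ge k\}$. Using it in \eqref{approx} we get
\[
\into|\nabla T_kz_n|^{p-2}\nabla T_kz_n\cdot\nabla(T_kz-T_kz_n)\,dx\ge0,
\]
and so $\|\nabla T_kz_n\|_p\le\|\nabla T_kz\|_p$. By uniform convexity, $T_kz_n\to T_kz$ strongly. We may therefore pass to the limit in \eqref{approx} with the test function $S(z_n)\ph$. This proves (a), and also the same identity without the condition $S(0)=0$ when $\ph\in X\cap L^\infty(\Omega)$. The limit of \eqref{energy} is (b) for $\chi=\one_{[0,k)}$, which implies (b) in general.

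Next we reflect. On the upper half of $B$ put $Q=(D\Theta\,D\Theta^T)\circ\Theta^{-1}$. Extend it by $Q(\Pi y)=\Pi Q(y)\Pi$, where $\Pi(y',y_N)=(y',-y_N)$. Let $\hat\mu_n$ be the sum of the images of $\mu_n$ under $\Theta$ and $\Pi\circ\Theta$. The functional
\[
\frac1p\int_B(Q\nabla\ph\cdot\nabla\ph)^{p/2}dy-\int\ph\,d\hat\mu_n
\]
on $W_0^{1,p}(B)$ is strictly convex and invariant under $\Pi$. Its minimizer $\hat z_n$ is thus even in $y_N$. On even functions the functional is twice the one that defines $z_n$. Hence $z_n=\hat z_n\circ\Theta$ on $D_{7R}$, and $\hat z_n$ solves \eqref{Qeq} with the measure $\hat\mu_n$.

If $|y|<r\le R$ and $\rho\ge2r$, then $B(y,\rho)\supset B(0,r)$. Proposition \ref{wolff} with radius $2R$ therefore gives $\hat z_n\ge c\,\mu_n(D_r)^{1/(p-1)}G(r)$ on $B(0,r)$. This bound passes to traces, and (c) follows.

For (d), let $|y|=3R$ and $k=\inf_{B(y,R)}\hat z_n$. By \eqref{energy} and Poincar\'e's inequality, $k^p\le Ck$. Since $\hat\mu_n(B(y,2R))=0$, Proposition \ref{wolff} gives $\hat z_n(y)\le k_0$, with $k_0\ge1$ independent of $y$, $n$ and $\mu$. By the maximum principle, $z\le k_0$ outside $D_{3R}$. Fix a Lipschitz function $\zeta\in X$ that equals $1$ on $D_{3R}$, and let $\ph$ be bounded. We test with $(1-z)^+\zeta\ph$ and with $(T_1z)(1-\zeta)\ph$. Both functions are admissible and vanish $\mu$-a.e., so
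\begin{multline*}
\int_{\{z<1\}}|\nabla z|^p\ph\,dx\\
=\into|\nabla z|^{p-2}\nabla z\cdot\Big[(1-z)^+\nabla(\zeta\ph)-(T_1z)\nabla\big((1-\zeta)\ph\big)\Big]dx .
\end{multline*}
The bracket vanishes where $z>k_0$. By (b), the right-hand side is at most $C(k_0m)^{1/p'}\|\ph\|_{1,p}$. Applying this to $T_n|\ph|$ proves (d).

In the situation of (e) we have
\[
\|\nabla T_kz\|_p^p=\frac m{\sigma_i(D_r)}\int_{D_r}T_kz\,d\sigma_i\le CmG(r)^{1/p'}\|\nabla T_kz\|_p .
\]
Here we used \eqref{annuli} together with H\"older's inequality and \eqref{sobolev} if $p<N$, and with Jensen's inequality and \eqref{trudinger} if $p=N$. Letting $k\to\infty$ gives (e).
\end{proof}

It remains to describe the substitution. Let $\gamma:[0,\infty)\to[0,\infty)$ be continuous. For $\tau\ge1$ and $s\ge0$ put
\[
\Gamma_\tau(s)=\int_\tau^{\max\{s,\tau\}}\gamma(t)\,dt,\qquad V_\tau(s)=\int_0^se^{\Gamma_\tau(t)/(p-1)}dt .
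\]
Thus $V_\tau$ is convex, $V_\tau'\ge1$, and $V_\tau(s)=s$ for $s\le\tau$. We abbreviate
\begin{equation}\label{ell}
\Gamma=\Gamma_1,\qquad V=V_1,\qquad\ell(s)=\frac{V(s)}{V'(s)},\qquad\omega(t)=V'(V^{-1}(t))^{-p}.
\end{equation}
Then $\ell(s)\le s\le V(s)$, and $\omega$ is nonincreasing. Finally, let $\beta(s)=\frac1p+\frac1{p'}s^{p'}$ for $0\le s\le1$ and $\beta(s)=s$ for $s\ge1$, so that $\beta'(s)^{p-1}=T_1s$.

\begin{proposition}\label{transfer}
Let $z\in\cT$ vanish on at least half of $\Omega$ and satisfy {\rm(a)} for a finite measure $\mu=\psi_1\sigma_1+\psi_2\sigma_2\ge0$ with $z\ge1$ $\mu$-a.e. Put $\varrho=|\nabla z|^p\one_{\{z<1\}}$ and $w=V_\tau^{-1}(z)$. Assume that $\|\nabla w\|_p<\infty$ and that $\into\varrho|\ph|\,dx\le C\|\ph\|_{1,p}$ on $\Wp$. Then $w$ and $u=\beta(w)$ belong to $\Wp$, and
\begin{multline}\label{transfereq}
\into|\nabla u|^{p-2}\nabla u\cdot\nabla\ph\,dx+\into\varrho\ph\,dx\\
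=\int_{\{u>\tau\}}\gamma(u)|\nabla u|^p\ph\,dx+\int e^{-\Gamma_\tau(u)}\ph\,d\mu
\end{multline}
for all $\ph\in\Wp$, with absolutely convergent integrals.
\end{proposition}

\begin{proof}
By \eqref{sobolev} the truncations of $w$ are bounded in $\Wp$, so $w,u\in\Wp$. We have $u=w$ on $\{w\ge1\}$ and
\[
|\nabla z|^{p-2}\nabla z=e^{\Gamma_\tau(w)}|\nabla w|^{p-2}\nabla w,\qquad|\nabla u|^{p-2}\nabla u=(T_1w)|\nabla w|^{p-2}\nabla w .
\]
Let $\ph\ge0$ be bounded, and let $\zeta_k(s)=\min\{1,(2-s/k)^+\}$ with $k\ge1$. From (a) with $S(z)=e^{-\Gamma_\tau(w)}\zeta_k(w)T_1w$ we obtain
\begin{multline*}
\into\zeta_k(w)|\nabla u|^{p-2}\nabla u\cdot\nabla\ph\,dx+\into\varrho\ph\,dx+\into\zeta_k'(w)|\nabla w|^p\ph\,dx\\
=\int_{\{u>\tau\}}\zeta_k(u)\gamma(u)|\nabla u|^p\ph\,dx+\int\zeta_k(u)e^{-\Gamma_\tau(u)}\ph\,d\mu .
\end{multline*}
As $k\to\infty$, the third integral is $O(1/k)$ and the right-hand side converges monotonically. This gives \eqref{transfereq} for bounded $\ph\ge0$. Truncation and monotone convergence extend it to all $\ph\ge0$, and linearity to all $\ph$.
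\end{proof}

\section{A boundedness criterion via level fluxes}\label{sec3}

Fix continuous functions $\gamma,f_1,f_2:[0,\infty)\to[0,\infty)$ with $f_1,f_2$ nondecreasing. Only their values on $[1,\infty)$ will matter. Let $\Gamma$ and $\ell$ be as in \eqref{ell}. If $s\gamma(s)$ is bounded, then $\ell(s)$ is comparable to $s$. The class of problems attached to $(\gamma,f_1,f_2)$ is defined as follows.

\begin{enumerate}
\item[(H)] $\cA:\Omega\times\R\times\R^N\to\R^N$, $\cB:\Omega\times\R\times\R^N\to\R$ and $\cC:\partial\Omega\times\R\to\R$ are Carath\'eodory functions. There are $a_1,a_2>0$, $s_0\ge1$ and $0\le h_i\in L^{r_i}(\sigma_i)$, with $r_1>\frac Np$ and $r_2>\frac{N-1}{p-1}$, such that
\begin{align*}
&\text{(H1)}\quad\cA(x,s,\xi)\cdot\xi\ge a_1|\xi|^p-\ell(|s|)^p\big(\Phi_1(a_2|s|)+h_1(x)\big),\\
&\text{(H2)}\quad\sgn(s)\cB(x,s,\xi)\le\gamma(|s|)\cA(x,s,\xi)\cdot\xi+f_1(|s|)+\ell(|s|)^{p-1}h_1(x),\\
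&\text{(H3)}\quad\sgn(s)\cC(x,s)\le f_2(|s|)+\ell(|s|)^{p-1}h_2(x)
\end{align*}
for a.a.\ $x$, all $|s|\ge s_0$ and all $\xi\in\R^N$.
\end{enumerate}

By a weak solution of \eqref{problem} we mean $u\in\Wp$ with $|\cA(\cdot,u,\nabla u)|\in L^{p'}(\Omega)$, $\cB(\cdot,u,\nabla u)\in L^1(\Omega)$ and $\cC(\cdot,u)\in L^1(\partial\Omega)$, such that
\begin{equation}\label{weak}
\into\cA(x,u,\nabla u)\cdot\nabla\ph\,dx=\into\cB(x,u,\nabla u)\ph\,dx+\int_{\partial\Omega}\cC(x,u)\ph\,d\sigma_2
\end{equation}
for all $\ph\in\Wp\cap L^\infty(\Omega)$. Our counterexamples satisfy \eqref{weak} for all $\ph\in\Wp$. The theorem is therefore also true for that narrower notion of solution, which is the one used in \cite{MW}.

For $p<N$ and $s\ge1$ let
\[
I_i(s)=\int_1^s\frac{f_i(t)\,e^{-\delta_i\Gamma(t)}}{\ell(t)^{\kappa_i+1}}\,dt,\qquad Z(s)=\min_{i=1,2}\big(1+I_i(s)\big)^{-1/\delta_i}.
\]
For $p=N$ let $Z\equiv1$. The two conditions of the criterion are:
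\begin{enumerate}
\item[(G)] there is $a>0$ such that $f_i(s)\le\ell(s)^{p-1}\Phi_i(as)$ for all $s\ge1$ and $i=1,2$;
\item[(D)] $\displaystyle\int_1^\infty e^{-\Gamma(s)}Z(s)\,ds=\infty$.
\end{enumerate}
Neither is affected when $f_1,f_2$ are multiplied by positive constants.

\begin{theorem}\label{main}
Let $\Omega\subset\R^N$ be a bounded Lipschitz domain and let $1<p\le N$. The following statements are equivalent.
\begin{enumerate}
\item[(i)] Every weak solution of every problem \eqref{problem} satisfying {\rm(H)} belongs to $L^\infty(\Omega)$ and has its trace in $L^\infty(\partial\Omega)$.
\item[(ii)] Conditions {\rm(G)} and {\rm(D)} hold.
\end{enumerate}
If {\rm(ii)} fails, there are measurable functions $\theta_0,\theta_1,\theta_2$ with values in $[0,1]$, a function $0\le\varrho\in L^1(\Omega)$ and a positive $u\in\Wp\setminus L^\infty(\Omega)$ such that $\varrho=0$ on $\{u\ge1\}$ and
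\begin{equation}\label{model}
\begin{aligned}
-\Delta_pu&=\theta_0(x)\gamma(u)|\nabla u|^p+\theta_1(x)f_1(u)-\varrho(x)&&\text{in }\Omega,\\
|\nabla u|^{p-2}\nabla u\cdot\nu&=\theta_2(x)f_2(u)&&\text{on }\partial\Omega.
\end{aligned}
\end{equation}
The weak form of \eqref{model} holds for all test functions in $\Wp$.
\end{theorem}

Some negative term $-\varrho$ is unavoidable in \eqref{model}, as the test function $1$ shows. Replacing $\varrho(x)$ by $\varrho(x)\min\{1,(2-|s|)^+\}$ does not change the equation for $u$. The resulting problem satisfies (H) with $s_0=2$ and $h_i=0$, even with $|\cB|$ and $|\cC|$ on the left of (H2) and (H3). Hence the last assertion of the theorem shows that (i) implies (ii).

\begin{proof}
Put $t_j=2^j$, and for $t\ge1$ let
\[
g_i(t)=(e^\Gamma f_i)(V^{-1}(t)),\qquad Y(t)=Z(V^{-1}(t)).
\]
The $g_i$ are nondecreasing, and $Y$ is nonincreasing with $Y(1)=1$. We substitute $t=V(s)$ and use $V=\ell V'$ and $(V')^{p-1}=e^\Gamma$. Then (D) becomes
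\begin{equation}\label{D2}
\int_1^\infty\omega(t)Y(t)\,dt=\infty,
\end{equation}
and for $p<N$ we find
\begin{equation}\label{J}
Y(t)=\min_{i=1,2}(1+J_i(t))^{-1/\delta_i},\qquad J_i(t)=\int_1^tg_i(\rho)\rho^{-\kappa_i-1}d\rho .
\end{equation}
For $p<N$ we also set $\alpha_{ij}=g_i(t_{j+1})t_j^{-\kappa_i}$. By monotonicity,
\begin{equation}\label{alpha}
J_i(t_{j+1})-J_i(t_j)\le\alpha_{ij}\le C\big(J_i(t_{j+2})-J_i(t_{j+1})\big).
\end{equation}

\medskip
\noindent{\bf Part I: (G) and (D) are sufficient}

Let $u$ be a weak solution. The function $-u$ solves a problem that also satisfies (H), so it suffices to bound $u$ from above. In this part, constants may depend on $u$ but not on the levels. If $p=N$, we take $p_i>Nr_i'$. For every $p\le N$ we then have $1-1/r_i>p/p_i$. Hence there are $\delta_0>0$ and $\tilde r_i\in(1,r_i)$ with $1-1/\tilde r_i=(1+\delta_0)p/p_i$. By H\"older's inequality,
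\begin{equation}\label{holder}
\int_O|\psi|\,d\sigma_i\le\|\psi\|_{L^{\tilde r_i}(\sigma_i)}\big(\sigma_i(O)^{p/p_i}\big)^{1+\delta_0}
\end{equation}
for measurable sets $O$. Take $a\ge a_2$ as in (G) and define
\begin{align*}
v&=V(u^+),& E&=V'(u^+)^p\,\cA(x,u,\nabla u)\cdot\nabla u,\\
W_i&=\Phi_i(au^+)+h_i,& H_i&=g_i(v)+v^{p-1}h_i\quad\text{on }\{v\ge1\}.
\end{align*}
Then $v\in\cT$, and $W_i\in L^{p_i/(p_i-p)}(\sigma_i)$ by \eqref{Phi}. From (H1) and (G) we get
\begin{equation}\label{EH}
E\ge a_1|\nabla v|^p-v^pW_1,\qquad0\le H_i\le v^{p-1}W_i\qquad\text{on }\{v\ge V(s_0)\}.
\end{equation}
Let $0\le\eta\in\cS$ vanish on $[0,V(s_0)]$. The function $\ph=e^{\Gamma(u^+)}\eta(v)$ is a bounded Lipschitz function of $u$, so we may use it in \eqref{weak}. The term produced by differentiating $e^\Gamma$ cancels the first term on the right of (H2). What remains is
\begin{equation}\label{basic}
\into E\,\eta'(v)\,dx\le\sum_{i=1}^2\int H_i\,\eta(v)\,d\sigma_i .
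\end{equation}

From now on $j$ is so large that $t_{j-1}\ge V(s_0)$ and $|\{v>t_{j-1}\}|\le|\Omega|/2$. Let $\Sigma_j=\{x\in\close:t_j<v\le t_{j+1}\}$ and
\[
F_j=\frac1{t_j}\int_{\Sigma_j}E\,dx,\qquad b_j=\frac1{t_j}\int_{\Sigma_j}v^pW_1\,dx,\qquad m_j=\sum_{i=1}^2\int_{\Sigma_j}H_i\,d\sigma_i .
\]
The number $F_j$ is the mean flux through the level sets in $\Sigma_j$. Put $P_j=F_j+b_j$. By \eqref{EH}, $t_jP_j\ge a_1\int_{\Sigma_j}|\nabla v|^pdx\ge0$, and so \eqref{level} gives
\begin{equation}\label{measure}
\sigma_i(v>t_j)^{p/p_i}\le Ct_j^{1-p}P_{j-1}.
\end{equation}
In \eqref{basic} choose the function $\eta$ that rises linearly from $0$ to $1$ on $[t_j,t_{j+1}]$, falls linearly to $0$ on $[t_{j+1},t_{j+2}]$ and vanishes elsewhere. This yields
\begin{equation}\label{flux}
F_j-F_{j+1}\le m_j+m_{j+1}.
\end{equation}
By \eqref{EH}, H\"older's inequality and \eqref{measure},
\begin{equation}\label{small}
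b_j+m_j\le\eps_jP_{j-1},\qquad\text{where }\eps_j=C\sum_{i=1}^2\|W_i\one_{\Sigma_j}\|_{L^{p_i/(p_i-p)}(\sigma_i)}\to0 .
\end{equation}
Since $P_{j+1}\ge F_{j+1}$, the last two inequalities imply
\begin{equation}\label{three}
P_{j+1}\ge(1-\eps_{j+1})P_j-\eps_jP_{j-1}.
\end{equation}

We claim that one of the following alternatives holds:
\begin{align}
&P_{j+1}>\tfrac12P_j>0\quad\text{for all large }j,\label{slow}\\
&P_j=O(\theta^j)\quad\text{for every }\theta>0.\label{fast}
\end{align}
Given $\theta\in(0,\frac12]$, choose $j(\theta)$ with $\eps_j\le\theta/4$ for $j\ge j(\theta)$. Suppose that $P_j>\theta P_{j-1}$ for one such $j$. Then \eqref{three} gives $P_{j+1}\ge\frac58P_j>\theta P_j$, and \eqref{slow} follows by induction. So if \eqref{slow} fails, then $P_j\le\theta P_{j-1}$ for all $j\ge j(\theta)$. This proves the claim.

\medskip
\noindent{\bf Case I.1: \eqref{slow} contradicts (D)}

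By \eqref{small} and \eqref{slow}, $b_j\le P_j/2$ for large $j$. Hence there is $j_1$ such that
\begin{equation}\label{comparable}
0<P_j\le2F_j,\qquad P_{j-1}\le4F_j,\qquad F_j\le4F_{j+1}\qquad\text{for }j\ge j_1 .
\end{equation}
We now estimate $m_j$ more precisely. Let $\alpha_{0j}=t_j^{-(p-1)\delta_0}$, which is summable in $j$. If $p<N$, we apply \eqref{holder} to $h_i$ and use $g_i(v)\le g_i(t_{j+1})$ on $\Sigma_j$. With \eqref{measure} this gives
\[
m_j\le C\sum_{i=0}^2\alpha_{ij}P_{j-1}^{1+\delta_i}.
\]
If $p=N$, then \eqref{holder} applies to $W_i$ itself, by \eqref{Phi}. In that case the terms with $i=1,2$ are to be omitted, here and below. From \eqref{flux} and \eqref{comparable} we get
\begin{equation}\label{ode}
F_j-F_{j+1}\le C\sum_{i=0}^2(\alpha_{ij}+\alpha_{i,j+1})F_j^{1+\delta_i}\qquad\text{for }j\ge j_1.
\end{equation}

We show that $F_n\ge cY(t_{n+2})$ for all $n>j_1$, with $c>0$. This is clear if $F_{j_1}\le2F_n$. Otherwise let $k$ be the largest index in $[j_1,n)$ with $F_k>2F_n$. By \eqref{comparable}, $F_j\le8F_n$ for $k\le j\le n$. Summing \eqref{ode} over $k\le j<n$ and using \eqref{alpha}, we obtain
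\[
F_n<F_k-F_n\le CF_n^{1+\delta_0}+C\sum_{i=1}^2J_i(t_{n+2})F_n^{1+\delta_i}.
\]
One of the three terms on the right is at least $F_n/3$, and \eqref{J} gives the asserted bound.

Since $\omega$ and $Y$ are nonincreasing and $\omega(v)E=\cA(x,u,\nabla u)\cdot\nabla u$, it follows that
\[
\int_{t_{n+2}}^{t_{n+3}}\omega Y\,dt\le C\omega(t_{n+1})t_nF_n\le C\int_{\Sigma_n}|\cA(x,u,\nabla u)\cdot\nabla u|\,dx .
\]
The right-hand side is summable in $n$. This contradicts \eqref{D2}.

\medskip
\noindent{\bf Case I.2: \eqref{fast} implies boundedness}

By \eqref{measure} and \eqref{fast}, $v\in L^r(\sigma_i)$ for all finite $r$. As $u^+\le v$, the same holds for $\Phi_i(au^+)$; for $p=N$ we use \eqref{Phi} instead. Since $\tilde r_i<r_i$, we conclude that $v^pW_i\in L^{\tilde r_i}(\sigma_i)$.

Let $k$ be large and $k<l\le t_j$. In \eqref{basic} take $\eta(t)=(T_lt-T_kt)\min\{1,(2-t/t_j)^+\}$. Because $\eta(t)\le t$, \eqref{EH} yields
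\[
a_1\int_{\{k<v<l\}}|\nabla v|^pdx\le(l-k)P_j+2\sum_{i=1}^2\int_{\{v>k\}}v^pW_i\,d\sigma_i .
\]
Let $j\to\infty$ and put $\phi(k)=\sum_i\sigma_i(v>k)^{p/p_i}$. By \eqref{level} and \eqref{holder},
\[
\phi(l)\le C(l-k)^{-p}\phi(k)^{1+\delta_0}.
\]
Proposition \ref{stampacchia} shows that $\phi$ vanishes at some finite level. So $v$, and with it $u^+$, is bounded in $\Omega$ and on $\partial\Omega$.

\medskip
\noindent{\bf Part II: (G) and (D) are necessary}

A function $u$ obtained from Proposition \ref{transfer} solves a problem of the form \eqref{model}, with $\theta_0=\one_{\{u>\tau\}}$, provided that
\begin{equation}\label{goal}
e^{-\Gamma_\tau(u)}\psi_i\le f_i(u)\qquad\sigma_i\text{-a.e., for }i=1,2 .
\end{equation}

\medskip
\noindent{\bf Case II.1: (G) fails}

The function $f_i/\ell^{p-1}$ is locally bounded on $[1,\infty)$. Hence there is an index $i$ such that, for every $a>0$,
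\begin{equation}\label{notG}
f_i(M)>\ell(M)^{p-1}\Phi_i(aM)\qquad\text{for arbitrarily large }M.
\end{equation}
We first construct one bubble. Fix $U$ as in Proposition \ref{potential} and $\eps\in(0,1)$. For large $M$ define $r\le R/2$ and $m\le\eps^{p'}$ by
\[
G(r)^{p-1}=\frac{M^p}\eps,\qquad m=(2K)^{p-1}\frac\eps M .
\]
Let $\mu=\psi_i\sigma_i$ be the multiple of $\one_{D_r}\sigma_i$ of mass $m$, and let $z$ be its potential. By (c), $z\ge2M$ on $D_r$. By (d) and (e),
\begin{equation}\label{bubble}
\int_{\{z<1\}}|\nabla z|^p|\ph|\,dx\le K\eps\|\ph\|_{1,p},\qquad\|\nabla z\|_p^p\le K(2K)^p\eps .
\end{equation}
Moreover, $\psi_i\le Kmr^{-d_i}$. If $p<N$, then $r^{-d_i}\le C(M^p/\eps)^{p_i/p}$. If $p=N$, then $r=R\exp(-\eps^{-1/(N-1)}M^{N'})$. In both cases
\[
\psi_i\le M^{p-1}\Phi_i(aM)
\]
with $a$ depending on $U$ and $\eps$, but not on $M$. For this $a$ we choose $M$ as in \eqref{notG}.

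The number $V_\tau'(M)$ depends continuously on $\tau$. For $\tau=M$ it equals $1\le M/\ell(M)$, and for $\tau=1$ it equals $V(M)/\ell(M)\ge M/\ell(M)$. So we can choose $\tau\in[1,M]$ with $V_\tau'(M)=M/\ell(M)$. Since $V_\tau'=V'/V'(\tau)$ on $[\tau,\infty)$,
\[
V_\tau(M)\le\tau+\frac{V(M)}{V'(\tau)}=\tau+\ell(M)V_\tau'(M)\le2M .
\]
Thus $w=V_\tau^{-1}(z)$ satisfies $w\ge M$ on $D_r$, and $|\nabla w|\le|\nabla z|$. On $D_r$ we have
\[
e^{-\Gamma_\tau(w)}\psi_i\le\Big(\frac{\ell(M)}M\Big)^{p-1}M^{p-1}\Phi_i(aM)\le f_i(M)\le f_i(w).
\]
So Proposition \ref{transfer} applies and \eqref{goal} holds.

Now take pairwise disjoint open sets $U_n$ that meet $\partial\Omega$ and satisfy $\sum_n|U_n|\le|\Omega|/2$. In $U_n$ construct a bubble $w_n$ with $M\ge n$, taking $\eps$ so small that both constants in \eqref{bubble} are at most $2^{-n}$. By \eqref{sobolev}, $w=\sum_nw_n\in\Wp$, and $u=\beta(w)$ is unbounded. For $\ph\ge0$ we add the identities \eqref{transfereq} of all bubbles. The left-hand sides form a convergent series, and the terms on the right are nonnegative. Hence $u$ solves \eqref{model}, where $\theta_0,\theta_1,\theta_2,\varrho$ are those of the $n$-th bubble on $U_n$ and vanish elsewhere.

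\medskip
\noindent{\bf Case II.2: (D) fails and $\inf Y>0$}

This includes the failure of (D) for $p=N$. Here $\int_0^\infty\omega\,dt<\infty$. Take a small ball $B(x_0,R)\Subset\Omega$. Let $z(x)=\int_{|x-x_0|}^R\rho^{-\frac{N-1}{p-1}}d\rho$ in this ball and $z=0$ outside. Since $z$ is $p$-harmonic in the punctured ball and tends to $\infty$ at $x_0$, it satisfies (a) with $\mu=0$. The function $\varrho$ is bounded. For $w=V^{-1}(z)$, polar coordinates give
\[
\|\nabla w\|_p^p=\into\omega(z)|\nabla z|^pdx=|\mathbb S^{N-1}|\int_0^\infty\omega\,dt<\infty .
\]
Proposition \ref{transfer} with $\tau=1$ provides the unbounded solution.

\medskip
\noindent{\bf Case II.3: (D) fails and $\inf Y=0$}

Here $p<N$. Fix $U$ as in Proposition \ref{potential}. For $j\ge0$ put
\[
Y_j=Y(t_j),\qquad\rho_j=\eps\,(Y_jt_j^{1-p})^{\frac1{N-p}},\qquad O_j=D_{\rho_j}\setminus D_{\rho_{j+1}},
\]
where $\eps\le R/2$ will be chosen below. Since $\rho_{j+1}\le2^{-\delta_2}\rho_j$, \eqref{annuli} gives
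\begin{equation}\label{Oj}
\sigma_i(O_j)\ge c\rho_j^{d_i}=c\,\eps^{d_i}\,Y_j^{1+\delta_i}t_j^{-\kappa_i}.
\end{equation}
Let $i=i(j)$ be an index for which the minimum in \eqref{J} is attained at $t=t_{j+1}$. By convexity and \eqref{alpha},
\begin{equation}\label{mass}
\delta_iY_j^{-1-\delta_i}(Y_j-Y_{j+1})\le Y_{j+1}^{-\delta_i}-Y_j^{-\delta_i}\le J_i(t_{j+1})-J_i(t_j)\le g_i(t_{j+1})t_j^{-\kappa_i}.
\end{equation}
Let $\lambda_j$ be the multiple of $\one_{O_j}\sigma_{i(j)}$ of mass $Y_j-Y_{j+1}$, and let $\mu=\sum_j\lambda_j$. Then $\mu$ has mass $1$ and $\mu(D_{\rho_j})=Y_j$. By (c), its potential satisfies $z\ge c\,\eps^{-1/\delta_2}t_j$ on $D_{\rho_j}$. We fix $\eps$, depending only on $N,p,K,R$, so that
\begin{equation}\label{lower}
z\ge t_{j+1}\qquad\text{on }D_{\rho_j},\text{ for all }j\ge0 .
\end{equation}
In particular, $z$ is unbounded in $\Omega$ and $z\ge1$ $\mu$-a.e. By \eqref{Oj}--\eqref{lower}, the densities of $\mu$ satisfy $\psi_i\le C_0g_i(z)$ on $D_{\rho_0}$, where $C_0$ depends only on $N,p,K,R$. The assumptions of this case persist when $f_i$ is replaced by $f_i/C_0$. Carrying out the construction for these functions, we obtain \eqref{goal} with $\tau=1$ for the original ones.

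By (d) and Proposition \ref{transfer}, it only remains to show that $w=V^{-1}(z)$ has finite energy. Let $\Psi(t)=\mu(z>t)$. By \eqref{level} and (b), $\sigma_i(z>2t)^{p/p_i}\le Ct^{1-p}\Psi(t)$. Using $\min\{1,y\}\le y^{p/p_i}$ and \eqref{Oj}, we get, with $i=i(j)$,
\[
\lambda_j(z>2t)\le Y_j\Big(\frac{\sigma_i(z>2t)}{\sigma_i(O_j)}\Big)^{p/p_i}\le C\Big(\frac{t_j}t\Big)^{p-1}\Psi(t).
\]
We sum this over $j\le k$ and estimate the remaining $\lambda_j$ by their masses. Then
\[
\Psi(2t)\le Y_{k+1}+C_1(t_k/t)^{p-1}\Psi(t)\qquad\text{for all }t>0,\ k\ge0 .
\]
Choose $L\ge1$ with $C_1L^{1-p}\le\frac14$, and let $e_k=t_k\omega(t_k)\Psi(Lt_k)$. Taking $t=Lt_k$ gives
\[
e_{k+1}\le t_{k+1}\omega(t_{k+1})Y_{k+1}+\tfrac12e_k\le2\int_{t_k}^{t_{k+1}}\omega Y\,dt+\tfrac12e_k .
\]
Since \eqref{D2} fails, $\sum_ke_k<\infty$. By (b) and the monotonicity of $\omega$ and $\Psi$,
\[
\|\nabla w\|_p^p=\int_0^\infty\omega\Psi\,dt\le L+L\sum_{k\ge0}e_k<\infty .
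\]
This completes the proof.
\end{proof}

We now evaluate the criterion for $\gamma(s)=\Lambda/s$, $s\ge1$. In this case $e^{\Gamma(s)}=s^\Lambda$ and $\ell(s)$ is comparable to $s$. If $p<N$ and $f_i(s)=cs^{q_i-1}$, then $I_i(s)$ is comparable to
\begin{equation}\label{power}
\int_1^st^{q_i-p_i+\delta_i(1-\Lambda)-1}dt .
\end{equation}

\begin{corollary}\label{cor1}
Let $\gamma(s)=\Lambda/s$ for $s\ge1$, where $\Lambda\ge0$.
\begin{enumerate}
\item[(1)] Let $p<N$ and $\Lambda<1$. Then statement {\rm(i)} of Theorem \ref{main} holds if and only if $f_1(s)=O(s^{p^*-1})$ and $f_2(s)=O(s^{p_*-1})$ as $s\to\infty$.
\item[(2)] Let $p=N$. Then it holds if and only if $\Lambda\le1$ and $\log(1+f_i(s))=O(s^{N'})$ for $i=1,2$.
\end{enumerate}
\end{corollary}

\begin{proof}
In both cases the stated bounds on $f_i$ are equivalent to (G). In (1) they imply $Z(s)\ge cs^{\Lambda-1}$ by \eqref{power}, so (D) holds. In (2), (D) reads $\int_1^\infty s^{-\Lambda}ds=\infty$.
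\end{proof}

\begin{remark}
The hypotheses of \cite{MW} and Young's inequality give $|s\cB|\le\frac12\cA\cdot\xi+C|s|^{p_1}$ for $|s|\ge1$. So \cite[Theorem 3.1]{MW} is contained in the sufficiency part of Corollary \ref{cor1} with $\Lambda=\frac12$.
\end{remark}

\begin{corollary}\label{cor2}
Let $1<p<N$, $\Lambda\ge0$, $c>0$ and $q_1,q_2\ge p$. Consider the problems \eqref{problem} for which
\[
\cA\cdot\xi\ge|\xi|^p-c|s|^{q_1},\qquad s\cB\le\Lambda|\xi|^p+c|s|^{q_1},\qquad s\,\cC\le c|s|^{q_2}
\]
when $|s|\ge2$. All their weak solutions are bounded if and only if $q_1\le p^*$, $q_2\le p_*$ and one of the following holds:
\begin{enumerate}
\item[(1)] $\Lambda<1$;
\item[(2)] $\Lambda=1$, with $N\le2p$ in case $q_1=p^*$ and with $N\le2p-1$ in case $q_2=p_*$.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $\gamma(s)=\Lambda/s$, and let $f_i$ be a positive multiple of $s^{q_i-1}$. For $f_i(s)=cs^{q_i-1}$ the class contains the problems \eqref{model}, with $\varrho$ cut off as above. If $q_1\le p^*$, its members satisfy (H) with $f_i(s)=(1+\Lambda)cs^{q_i-1}$. So we only have to evaluate (G) and (D).

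Condition (G) means $q_i\le p_i$, which we now assume. Then (D) holds for $\Lambda<1$, as in Corollary \ref{cor1}, and it fails for $\Lambda>1$ because $Z\le1$. Let $\Lambda=1$. By \eqref{power}, $I_i$ is bounded if $q_i<p_i$ and comparable to $\log s$ if $q_i=p_i$. Hence (D) holds exactly when $\delta_i\ge1$ for each $i$ with $q_i=p_i$. Finally, $\delta_1\ge1$ means $N\le2p$, and $\delta_2\ge1$ means $N\le2p-1$.
\end{proof}

In \cite{MW} the bound for $\|u\|_\infty$ depends in an unspecified way on supercritical norms of $u$, both in $\Omega$ and on $\partial\Omega$. A standard level set argument based on \eqref{basic} gives an explicit bound without any boundary norm.

\begin{theorem}\label{bound}
Let $p<N$ and assume {\rm(G)}, {\rm(D)} and {\rm(H)} with $h_1=h_2=0$. There is $c>0$, depending only on $\Omega,p,a_1,a_2$ and the constant in {\rm(G)}, such that every weak solution with $M=\|u\|_\infty\ge2s_0$ satisfies
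\begin{equation}\label{nondeg}
|\{|u|>M/2\}|\ge cM^{-p^*}.
\end{equation}
Consequently, for every weak solution and every $r>p^*$,
\begin{equation}\label{explicit}
\|u\|_\infty\le\max\Big\{2s_0,\ \big(c^{-1}2^r\|u\|_r^r\big)^{\frac1{r-p^*}}\Big\}.
\end{equation}
\end{theorem}

\begin{proof}
By Theorem \ref{main}, $M$ is finite. We may assume that $M$ is the essential supremum of $u$ and that $|\{u>M/2\}|\le|\Omega|/2$. We use the notation of Part I and put $T=V(M)$. By convexity, $T/2\ge V(M/2)\ge V(s_0)$. For $k\ge T/2$ let $z=(v-k)^+$ and $A_k=\{x\in\Omega:v>k\}$, which is a subset of $\{u>M/2\}$. Since $v\le T$, we can take $\eta(v)=z$ in \eqref{basic}. With \eqref{EH} and the $L^1$ trace inequality in \eqref{sobolev} we get
\[
a_1\|\nabla z\|_p^p\le CT^pM^{p^*-p}|A_k|+CT^{p-1}M^{p_*-p}\|\nabla z\|_1 .
\]
As $(p_*-p)p'=p^*-p=pp^*/N$, Young's inequality gives $\|\nabla z\|_p\le CTM^{p^*/N}|A_k|^{1/p}$. For $l>k$ it follows that
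\[
(l-k)|A_l|^{1/N'}\le C\|\nabla z\|_1\le CTM^{p^*/N}|A_k| .
\]
By Proposition \ref{stampacchia}, $v\le T/2+CTM^{p^*/N}|A_{T/2}|^{1/N}$. The essential supremum of $v$ is $T$, so \eqref{nondeg} follows. Chebyshev's inequality then gives \eqref{explicit}.
\end{proof}

\begin{remark}
The exponent $r/(r-p^*)$ in \eqref{explicit} cannot be lowered. Let $u_1$ be the multiple of $(1+|x|^{p'})^{1-N/p}$ that solves $-\Delta_pu_1=u_1^{p^*-1}$ in $\R^N$. Assume $0\in\Omega$ and put $u_M(x)=Mu_1(M^{p^*/N}x)$. These functions solve the same equation and tend to $0$ uniformly on $\partial\Omega$ as $M\to\infty$. For large $M$ their boundary conditions can thus be written with $\cC=0$ for $|s|\ge2$, so (H) holds with fixed constants. On the other hand, $\|u_M\|_\infty=Mu_1(0)$ and $\|u_M\|_r^r\le CM^{r-p^*}$.
\end{remark}

In Theorem \ref{main} the lower order term of (H1) is fixed at its critical size, as in \cite{MW,BCM}. We do not give a criterion in which this term is a fourth free function. The last example shows that for $p<N$ the theorem becomes false if it is enlarged, already when $\gamma=0$.

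\begin{example}
Let $p<N$, $\gamma=f_2=0$ and $f_1(s)=s^{p^*-1}$. Let $F\ge0$ be continuous and nondecreasing with $\limsup_{s\to\infty}F(s)/s^{p^*}=\infty$. Fix $U$ and $\eps$ as in Case II.1. For $L\ge1$ and large $t$ put $M=Lt$, and define $r\le R/4$ by $M^pr^{N-p}=\eps$.

Let $z$ be the potential of the multiple of $\one_{D_r}\sigma_1$ of mass $m=(Kt/G(2r))^{p-1}$. Then $m\le C\eps/t$, $z\ge t$ on $D_{2r}$ and $\|\nabla z\|_p^p\le C\eps$. The density satisfies
\[
\psi_1\le Ct^{p-1}r^{-p}=CL^{1-p}\eps^{-\delta_1}M^{p^*-1}\le f_1(M)
\]
once $L$ is fixed large enough, independently of $t$. With $\Theta$ from the proof of Proposition \ref{potential}, let $\zeta=M\min\{1,(2-|\Theta|/r)^+\}$. Then $\|\nabla\zeta\|_p^p\le C\eps$, and for suitable arbitrarily large $t$,
\[
|\nabla\zeta|^p\le C\eps^{-\delta_1}L^{p^*}t^{p^*}\le F(t).
\]
Hence $u=\beta(z)+\zeta$ satisfies $\psi_1\le f_1(u)$, and $\nabla\zeta=e(x)F(u)^{1/p}$ for a vector field $e$ with $|e|\le1$. By Proposition \ref{transfer}, $u$ solves \eqref{problem} with right-hand sides as in \eqref{model} and
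\[
\cA(x,s,\xi)=\big|\xi-e(x)F(|s|)^{1/p}\big|^{p-2}\big(\xi-e(x)F(|s|)^{1/p}\big).
\]
By Young's inequality, $\cA\cdot\xi\ge\frac{2^{1-p}}p|\xi|^p-2F(|s|)$. Placing such functions $z$ and $\zeta$ in disjoint sets $U_n$, as in Case II.1, produces an unbounded weak solution, although (G) and (D) hold.
\end{example}

\end{document}
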